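\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\supp}{supp}
\newcommand{\NB}{\mathrm{Nil}_d\,\mathrm{Bohr}_0}
\newcommand{\nnorm}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CP}{{\mathcal P}_*}
\newcommand{\hZ}{\widehat Z}
\newcommand{\bx}{\mathbf{x}}
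\newcommand{\one}{{\boldsymbol 1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Nil-Bohr Sets, Density, and Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Host and Kra showed that a set of integers meeting every set of sums
with gaps of length $<d$ contains a $d$-step nil-Bohr set along
arbitrarily long subintervals of any given sequence of growing
intervals. We show that the subintervals can be made to fill all but
a proportion $\eps$ of infinitely many of the given intervals, and
that this fails for $\eps=0$. We also relax the hypothesis. Sums over
the connected subsets of a countable graph can replace sums with gaps
if and only if the graph is locally finite and has treewidth at most
$d$. For arbitrary finite families of sums, we give a necessary and
sufficient condition in terms of polynomials of degree $d+1$.
\end{abstract}
\maketitle

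\section{Introduction}

\subsection{Sums and nil-Bohr sets}
A set of integers that meets every configuration of a given additive
form has to be large, and one can ask if it also has to be structured.
Bergelson, Furstenberg, and Weiss~\cite{BFW} proved that a set meeting
the difference set of every set of $r$ integers contains a Bohr
neighborhood of $0$ along arbitrarily long intervals. Host and
Kra~\cite{HK} found the higher order version. For a sequence
$P=(p_i\colon i\geq 1)$ of positive integers, let $\SG_d(P)$ consist
of the nonempty sums
$$
p_{i_1}+\dots+p_{i_k}\quad\text{with}\quad 0<i_{j+1}-i_j\leq d\ .
$$
An \emph{$\SG_d^*$-set} is a subset of $\N$ meeting every $\SG_d(P)$.
Their main result~\cite[Theorem~2.10]{HK} is that such a set is
strongly piecewise $\NB$: inside any sequence of intervals with
lengths tending to infinity, there are arbitrarily long subintervals
on which it contains a fixed set of return times of a $d$-step
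nilsystem.

Huang, Shao, and Ye~\cite{HSY} used the same sums to describe the
regionally proximal relation of order $d$. In the converse direction,
Konieczny~\cite{K} proved that $\NB$-sets are $\SG_{4d}^*$, and Cao
and Zhao~\cite{CZ} that they are $\SG_d^*$. Blahodatna, Detmold,
Glasscock, and Le~\cite{BDGL} extended the case $d=1$ of the theorem
of Host and Kra to commutative semigroups. Other sumsets, and the
obstructions to them coming from nilsystems, are studied by
Radi\'c~\cite{R}.

\subsection{Density and treewidth}
We improve both the conclusion and the hypothesis of the theorem of
Host and Kra.

The subintervals in the statements of~\cite{HK} and~\cite{BDGL} may
occupy a vanishing proportion of the given intervals. We show that,
along a subsequence, they can occupy a proportion $1-\eps$
(Theorem~\ref{th:gaps}). Neither the $\eps$ nor the subsequence can be
removed (Proposition~\ref{prop:sharp}).

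The sums in $\SG_d(P)$ are indexed by the connected subsets of the
graph on $\N$ that joins integers at distance at most $d$. We
determine all countable graphs that can play this role: they are the
locally finite graphs of treewidth at most $d$
(Theorem~\ref{th:graphs}). For every other graph, even the weakest
piecewise conclusion is false. We also settle the corresponding
problem for all finite families of sums, where the exceptional set
has upper Banach density zero (Theorem~\ref{th:finite}).

\subsection{The method}
The general plan is that of~\cite{HK}. Sums are counted by a measure
on cubes with one fixed vertex, and the sequence $P$ is built by
alternately adding a variable and fixing a variable. We use the
measures constructed there, together with their positivity property.

There are three further ingredients. First, when a variable is added,
the step of the nilsystem involved depends only on the number of old
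variables attached to the new one, and not on the dimension of the
cube (Proposition~\ref{prop:positive}). So arbitrarily many variables
can be kept free. Second, the automorphisms of the nilpotent
compactification of $\Z$ act transitively. We use them to move the
base point, both to pass from ergodic averages to arbitrary ones
(Section~\ref{subsec:nonergodic}) and to treat finite families
(Section~\ref{sec:finite}). Third, the brambles of Seymour and
Thomas~\cite{ST} turn large treewidth into a polynomial obstruction
(Section~\ref{sec:graphs}).

\section{Definitions and statements of the results}

Throughout, $d\geq 1$ is an integer, and intervals are finite
intervals of $\N=\{1,2,\dots\}$.

\subsection{Piecewise versions of nil-Bohr sets}
A \emph{$d$-step nilsystem} $(Z,T)$ is a translation on $Z=G/\Gamma$,
where $G$ is a nilpotent Lie group of class at most $d$ and $\Gamma$ is
a discrete cocompact subgroup. A \emph{$\NB$-set} is a subset of $\Z$
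containing $\{n\colon T^nz\in U\}$, for some such system, some $z\in Z$,
and some neighborhood $U$ of $z$.

\begin{definition}
\label{def:pw}
Let $A\subset\N$. Below, $\Lambda$ ranges over $\NB$-sets and $(J_k)$
over sequences of intervals with $|J_k|\to\infty$. The set $A$ is
\begin{enumerate}
\item \emph{piecewise $\NB$} if for some $\Lambda$ there are
arbitrarily long intervals $I$ with $\Lambda\cap I\subset A$;
\item \emph{strongly piecewise $\NB$} if for every $(J_k)$ this holds
with each $I$ contained in some $J_k$;
\item \emph{densely piecewise $\NB$} if for every $(J_k)$ and every
$\eps>0$ there exists $\Lambda$ such that, for every $L\geq 1$,
\begin{equation}
\label{eq:dense}
\limsup_{k\to\infty}\frac 1{|J_k|}
\bigl|\{n\in J_k\colon\Lambda\cap[n,n+L)\subset A\}\bigr|\geq 1-\eps\ ;
\end{equation}
\item \emph{almost $\NB$} if $(\Lambda\cap\N)\setminus A$ has upper
Banach density zero for some $\Lambda$.
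\end{enumerate}
\end{definition}

Each property implies the preceding one, and (2) is the notion used
in~\cite{HK}. The point of (3) is that $\Lambda$ does not depend on $L$.

\begin{theorem}
\label{th:gaps}
Every $\SG_d^*$-set is densely piecewise $\NB$.
\end{theorem}

This is sharp in the following sense.

\begin{proposition}
\label{prop:sharp}
There is a set $A$ which, for every $d$, is an $\SG_d^*$-set with the
following properties.
\begin{enumerate}
\item For every $\NB$-set $\Lambda$, the set $(\Lambda\cap\N)\setminus A$
has positive lower density. In particular, \eqref{eq:dense} fails for
$J_k=[1,k]$ and $\eps=0$.
\item For $J_k=[k^2,k^2+k]$ and every $\NB$-set $\Lambda$, there exists
$L$ such that the proportion in~\eqref{eq:dense} has lower limit $0$.
\end{enumerate}
\end{proposition}

Theorem~\ref{th:gaps} applies to sets for which only averages over
$[1,N]$ are known.

\begin{corollary}
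\label{cor:orth}
Let $B\subset\N$ and $c>0$. Assume that
$$
\frac 1N\sum_{n=1}^N(\one_B(n)-c)\,\phi(T^nz)\to 0
$$
for every $d$-step nilsystem $(Z,T)$, every $z\in Z$, and every
$\phi\in\CC(Z)$. Then $B$ contains $\SG_d(P)$ for some infinite
sequence $P$.
\end{corollary}

By the theorem of Green and Tao~\cite{GT}, an example for every $d$ is
the set of $n$ such that the Liouville function equals $-1$ at $n+1$.

\subsection{Sums over connected sets}
Let $V$ be a finite or countable set and let $\CA$ be a nonempty family
of nonempty finite subsets of $V$. For $P=(p_v\colon v\in V)$, write
$p_\alpha=\sum_{v\in\alpha}p_v$.

\begin{definition}
A subset of $\N$ is an \emph{$\CA^*$-set} if it meets
$\{p_\alpha\colon\alpha\in\CA\}$ whenever the $p_v$ are distinct
positive integers. If $\CG$ is a graph on $V$ and $\CA$ consists of the
nonempty finite sets inducing a connected subgraph, we speak of a
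\emph{$\CG^*$-set}.
\end{definition}

Adding vertices or edges to $\CG$ weakens this condition.

A \emph{tree decomposition of width at most $d$} of $\CG$ consists of a
tree $\CT$ and nonempty subtrees $\CT_v$, $v\in V$, such that
$\CT_u\cap\CT_v\neq\emptyset$ when $u$ and $v$ are adjacent, and each
node of $\CT$ lies in $\CT_v$ for at most $d+1$ vertices $v$. The graph
has \emph{treewidth at most $d$} if it has such a decomposition. It is
\emph{locally finite} if every vertex has finite degree.

\begin{theorem}
\label{th:graphs}
For a nonempty finite or countable graph $\CG$, the following are
equivalent:
\begin{enumerate}
\item $\CG$ is locally finite and has treewidth at most $d$;
\item every $\CG^*$-set is densely piecewise $\NB$;
\item every $\CG^*$-set is strongly piecewise $\NB$;
\item every $\CG^*$-set is piecewise $\NB$.
\end{enumerate}
\end{theorem}

For $d=1$, the theorem of Host and Kra is statement (3) for an infinite
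path, while (1) allows every locally finite forest. The positive parts
of Theorems~\ref{th:gaps} and~\ref{th:graphs} come from a more general
statement. It develops the observation, made at the end of~\cite{HK},
that the iteration there can be run in different orders.

\begin{definition}
A \emph{$d$-scheme} on $V=\N$ or $V=\{1,\dots,r\}$ assigns to each
$v\in V$ a set $N(v)\subset\{1,\dots,v-1\}$ of at most $d$
\emph{parents}, in such a way that each element is a parent of only
finitely many others. A nonempty finite set $\alpha\subset V$ is
\emph{rooted} if every $v\in\alpha$ other than $\min\alpha$ has a parent
in $\alpha$.
\end{definition}

\begin{theorem}
\label{th:rooted}
If $\CA$ is the family of rooted sets of a $d$-scheme, then every
$\CA^*$-set is densely piecewise $\NB$.
\end{theorem}

For $N(v)=\{v-d,\dots,v-1\}\cap\N$, the sums over rooted sets form
$\SG_d(P)$. Thus Theorem~\ref{th:gaps} is a particular case.

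\subsection{Finite families}
A \emph{polynomial of degree at most $k$} on the subsets of a finite
set is a function of the form
$$
Q(\alpha)=\sum_{\gamma\subset\alpha,\ |\gamma|\leq k}a_\gamma
$$
with real coefficients $a_\gamma$. Equivalently, it is a polynomial of
degree at most $k$ in the variables $\epsilon_v=\one_\alpha(v)$.

\begin{theorem}
\label{th:finite}
Let $\CA$ be a nonempty family of nonempty subsets of a finite set $V$.
The following are equivalent:
\begin{enumerate}
\item some polynomial $Q$ of degree at most $d+1$ satisfies
$Q(\emptyset)=0$ and $Q(\alpha)=1$ for all $\alpha\in\CA$;
\item every $\CA^*$-set is almost $\NB$;
\item every $\CA^*$-set is piecewise $\NB$.
\end{enumerate}
\end{theorem}

For the family of all nonempty subsets of a set with $d+1$ elements, we
can take $Q=1-\prod_v(1-\epsilon_v)$. This replaces ``strongly
piecewise'' by ``almost'' in~\cite[Theorem~2.6]{HK}.

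For infinite families the polynomial condition is not sufficient, even
for (3). Indeed, on an infinite star the number of vertices minus the
number of edges equals $1$ on all connected sets, but this graph is
excluded by Theorem~\ref{th:graphs}. We leave the general case open:

\begin{question}
For which infinite families $\CA$ is every $\CA^*$-set densely
piecewise $\NB$?
\end{question}

\section{Preliminaries}

\subsection{Notation}
We write $[r]=\{1,\dots,r\}$, and $\CP(W)$ for the family of nonempty
subsets of a finite set $W$. We abbreviate $\alpha\cup\{v\}$ to
$\alpha v$. The transformation of any system is called $T$. Functions
are real valued, except in Lemma~\ref{lem:test}.

Some of our compact spaces are not metrizable, and measures on them are
Radon measures. We use two standard facts about a continuous factor map
of compact systems. The support of a measure is mapped onto the support
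of its image. Every ergodic measure has an ergodic lift, since its
invariant lifts form a nonempty closed face of the set of invariant
probability measures.

\subsection{Nilsystems and nilpotent compactifications}
\label{subsec:nil}
We refer to~\cite{HKbook}, \cite{L}, and~\cite[Section~4]{BHK} for the
following facts. Under finitely many commuting translations of a
nilmanifold, the closed orbit of any point is a nilmanifold on which
the action is minimal and uniquely ergodic. A minimal nilsystem $Z$
with base point $e_Z$ can be written as $G/\Gamma$, with $e_Z=\Gamma$
and with $G$ generated by its identity component and the element
defining $T$. We always use such a presentation. The terms $G_j$,
$j\geq 2$, of the lower central series are then connected Lie groups,
and $G/G_{d+1}\Gamma$ is a $d$-step nilsystem.

A \emph{$d$-step nilsequence} is a sequence $\phi(T^nz)$, where $\phi$
is continuous on a $d$-step nilsystem. As in~\cite[Section~2.1]{HK}, let
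$\hZ_d$ be the $d$-step nilpotent compactification of $\Z$. This is the
compact system, with base point $e_d$, for which
$\phi\mapsto(\phi(T^ne_d))_n$ identifies $\CC(\hZ_d)$ with the uniform
closure of the algebra of $d$-step nilsequences. It is the inverse
limit of all pointed minimal $d$-step nilsystems. So it is minimal and
has a unique invariant probability measure $\nu_d$. The $\NB$-sets are
the sets containing the return times of $e_d$ to one of its
neighborhoods.

Using nilsequences of all steps, we get in the same way a system
$(\hZ,\nu,T)$ with base point $e$, and pointed factor maps
$\pi_d\colon\hZ\to\hZ_d$.

\begin{lemma}
\label{lem:auto}
For every $y\in\hZ_d$ there is a homeomorphism $R$ of $\hZ_d$,
commuting with $T$ and preserving $\nu_d$, with $Re_d=y$. The same
holds for $\hZ$.
\end{lemma}

\begin{proof}
For $\phi\in\CC(\hZ_d)$, the sequence $\phi(T^ny)$ is a uniform limit
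of $d$-step nilsequences. This defines an endomorphism of the algebra
$\CC(\hZ_d)$, and so a continuous map $R$ commuting with $T$ with
$Re_d=y$. By minimality, any such map is onto. Choose $y'$ with
$Ry'=e_d$ and let $R'$ be the map associated to $y'$. Then $RR'$ fixes
$e_d$, and so is the identity. Hence $R'$ is bijective and $R$ is its
inverse. Unique ergodicity gives the invariance of $\nu_d$. The proof
for $\hZ$ is identical.
\end{proof}

We call these maps \emph{automorphisms}.

\subsection{The Structure Theorem}
For a bounded function $f$ on an ergodic system $(X,\mu,T)$, the
seminorms of~\cite{HK05} are given by
$$
\nnorm f_1=\Bigl|\int f\,d\mu\Bigr|\ ,\qquad
\nnorm f_{s+1}^{2^{s+1}}=\lim_{H\to\infty}\frac 1H\sum_{h=1}^H
\nnorm{\bar f\cdot f\circ T^h}_s^{2^s}\ .
$$

\begin{theorem}[Host and Kra~\cite{HK05}]
\label{th:structure}
For $s\geq 1$, we have $\nnorm f_{s+1}=0$ if and only if $f$ is
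orthogonal to $\phi\circ\pi$ whenever $\pi$ is a measurable factor map
from $X$ onto an $s$-step nilsystem and $\phi$ is continuous.
\end{theorem}

No separability assumption on $X$ is needed, as one can work in the
factor generated by $f$, or by $f$ and $\pi$.

\subsection{Means}
By a \emph{mean} we understand a translation invariant mean $m$ on
$\ell^\infty(\Z)$ with $m(\N)=1$. We identify bounded sequences with
continuous functions on the Stone--\v Cech compactification $\beta\Z$,
and means with invariant probability measures on its closed invariant
subset $\N^*=\beta\N\setminus\N$. In particular we can speak of
\emph{ergodic} means, which are the extreme ones. A subset of $\N$ has
upper Banach density zero if and only if it is null for every ergodic
mean (see for example~\cite{Gr}).

Let $\rho\colon\beta\Z\to\hZ$ be the continuous extension of
$n\mapsto T^ne$. It maps every mean $m$ to $\nu$. For
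$f\in\ell^\infty(\Z)$, let $\E_mf\in L^\infty(\nu)$ be the conditional
expectation, defined by
$$
\int f\cdot g\circ\rho\,dm=\int\E_mf\cdot g\,d\nu
\quad\text{for all }g\in L^1(\nu)\ .
$$
The next lemma is a form of the correspondence principle
of~\cite{HK09}.

\begin{lemma}
\label{lem:corr}
If $m$ is ergodic and $f\in\ell^\infty(\Z)$, then
$\nnorm{f-(\E_mf)\circ\rho}_s=0$ in $(\beta\Z,m,T)$ for every $s\geq 1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:structure}, it suffices to show that every
measurable factor map $\pi$ from $(\beta\Z,m,T)$ to a nilsystem $Z$
factors through $\rho$ almost everywhere.

Let $K\subset Z\times\hZ$ be the support of the image of $m$ under
$(\pi,\rho)$. For each nilsystem factor $Z'$ of $\hZ$, the projection
of $K$ to $Z\times Z'$ is the support of an ergodic measure. It is thus
a closed orbit in a nilsystem, and is minimal. Passing to the inverse
limit, $K$ is minimal. Since $K$ projects onto $\hZ$, it contains a
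point $(z,e)$ and is the closed orbit of this point. This closed orbit
is the graph of the factor map $\pi'\colon\hZ\to Z$ with $\pi'(e)=z$.
Therefore $\pi=\pi'\circ\rho$ almost everywhere.
\end{proof}

\section{Measures on cubes with a fixed vertex}

\subsection{The measures $\nu^W$}
Let $W$ be a finite set and let $Z$ be a pointed minimal nilsystem. An
element $p\in\Z^W$ acts on $Z^{\CP(W)}$ by
$\bx=(x_\alpha)\mapsto(T^{p_\alpha}x_\alpha)$. The closed orbit of
$(e_Z,\dots,e_Z)$ carries a unique invariant probability measure
$\nu_Z^W$. By passing to the inverse limit, the same holds for
$(\hZ,e)$. We call this measure $\nu^W$. Its image in $Z^{\CP(W)}$ is
$\nu_Z^W$, and each coordinate $x_\alpha$ has law $\nu$.

We write $x_v$ for $x_{\{v\}}$. For $v\in W$ and $\alpha\in\CP(W)$,
\begin{equation}
\label{eq:indep}
x_v\text{ and }x_\alpha\text{ are independent under }\nu^W
\text{ if }\alpha\neq\{v\}\ .
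\end{equation}
Indeed, the basis vector of $\Z^W$ indexed by an element of
$\alpha\setminus\{v\}$ fixes $x_v$ and applies $T$ to $x_\alpha$, and
$\nu$ is ergodic.

The following facts are contained in Propositions~4.1 (with its proof),
4.2, and~4.3 of~\cite{HK}. Products without other indication are over
$\alpha\in\CP(W)$.

\begin{proposition}[Host and Kra]
\label{prop:HK}
Let $Z=G/\Gamma$ be a pointed minimal nilsystem with Haar measure
$\nu_Z$, let $W$ be finite and nonempty, and let $v\notin W$.

\noindent\emph{a)} For $\gamma\in\CP(W)$ and $u\in G_{|\gamma|}$, the
measure $\nu_Z^W$ is invariant under the map that translates $x_\alpha$
by $u$ for all $\alpha\supset\gamma$ and fixes the other coordinates.

\noindent\emph{b)} There is a disintegration
$\nu_Z^{Wv}=\int\kappa_z\,d\nu_Z(z)$ over the coordinate $x_v$ such that
$z\mapsto\kappa_z$ is weakly continuous.

\noindent\emph{c)} For continuous functions $h_\alpha$ on $Z$,
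$$
\int\prod h_\alpha(x_\alpha)h_\alpha(x_{\alpha v})\,d\kappa_{e_Z}
\geq\Bigl(\int\prod h_\alpha(x_\alpha)\,d\nu_Z^W\Bigr)^2\ .
$$
\end{proposition}

Since $G_{d+1}\subset G_{|\gamma|}$ when $|\gamma|\leq d+1$, composing
the maps in a) gives:

\begin{corollary}
\label{cor:poly}
Let $Q$ be a polynomial of degree at most $d+1$ on the subsets of $W$,
with integer coefficients and $Q(\emptyset)=0$. For $u\in G_{d+1}$, the
map $(x_\alpha)\mapsto(u^{Q(\alpha)}x_\alpha)$ preserves $\nu_Z^W$, and
hence its support.
\end{corollary}

\subsection{Adding a variable}
The next proposition extends the argument of~\cite[Lemma~6.1]{HK},
where $N=W$. The size of $W$ has no influence on the step.

\begin{proposition}
\label{prop:positive}
Let $W$ be finite, let $v\notin W$, and let $N\subset W$ with
$|N|\leq d$. Let $h_\alpha\colon\hZ\to[0,1]$, $\alpha\in\CP(W)$, be
Borel functions with
$\delta:=\int\prod h_\alpha(x_\alpha)\,d\nu^W>0$, and set
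$$
F(\bx)=\prod_{\alpha\in\CP(W)}h_\alpha(x_\alpha)
\prod_{\substack{\alpha\in\CP(W)\\ \alpha\cap N\neq\emptyset}}
h_\alpha(x_{\alpha v})\ .
$$
Then there is an open neighborhood $U$ of $e_d$ in $\hZ_d$ such that,
for every bounded Borel function $g\geq 0$ on $\hZ$,
$$
\int g(x_v)F(\bx)\,d\nu^{Wv}\geq
\frac{\delta^2}4\int_{\pi_d^{-1}(U)}g\,d\nu\ .
$$
\end{proposition}

\begin{proof}
If $W=\emptyset$, then $F=1$ and there is nothing to prove. Assume first
that the $h_\alpha$ are continuous functions on a nilsystem factor
$Z=G/\Gamma$ of $\hZ$. We claim that there is $H\in\CC(\hZ_d)$ with
\begin{equation}
\label{eq:H}
H(e_d)\geq\delta^2\quad\text{and}\quad
\int g(x_v)F(\bx)\,d\nu^{Wv}=\int g\cdot H\circ\pi_d\,d\nu
\end{equation}
for all $g\in L^1(\nu)$.

For continuous $g$, unique ergodicity allows us to compute the integral
on the left by averaging along the orbit of $(e,\dots,e)$, first in
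$p_v$ and then in $p\in\Z^W$ with any invariant mean $M$. It is
therefore equal to
$$
M\Bigl(\prod h_\alpha(T^{p_\alpha}e)\int g\cdot
\prod_{\alpha\cap N\neq\emptyset}h_\alpha\circ T^{p_\alpha}\,d\nu\Bigr)\ .
$$
By density, this remains true for $g\in L^1(\nu)$. The last expression
does not change if $g$ is replaced by its conditional expectation on
$Z$. So by Proposition~\ref{prop:HK}~b), it is the integral of $g$
against the continuous function $H(z)=\int F\,d\kappa_z$ on $Z$. Since
$0\leq h_\alpha\leq 1$, part c) gives $H(e_Z)\geq\delta^2$.

Now apply Corollary~\ref{cor:poly}, on the subsets of $Wv$, to
$$
Q=\epsilon_v\prod_{w\in N}(1-\epsilon_w)
$$
and to $u\in G_{d+1}$. The resulting map preserves $\nu_Z^{Wv}$,
translates $x_v$ by $u$, and fixes every coordinate on which $F$
depends. Hence $H(uz)=H(z)$ almost everywhere, and by continuity
everywhere. So $H$ is a continuous function on the $d$-step nilsystem
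$G/G_{d+1}\Gamma$, and we can view it as a function on $\hZ_d$. This
proves the claim.

In the general case, choose continuous functions $h'_\alpha$ on a
nilsystem factor, with values in $[0,1]$, such that
$\sum_\alpha\Vert h_\alpha-h'_\alpha\Vert_{L^1(\nu)}\leq\delta^2/8$. Let
$F'$ and $H'$ be associated to them. Then
$H'(e_d)\geq(\delta-\delta^2/8)^2>\delta^2/2$, and we set
$U=\{H'>\delta^2/2\}$. As $F\geq 0$, we can assume that $g$ vanishes
outside $\pi_d^{-1}(U)$. We have
$$
|F-F'|(\bx)\leq\sum_\alpha\bigl(|h_\alpha-h'_\alpha|(x_\alpha)
+|h_\alpha-h'_\alpha|(x_{\alpha v})\bigr)\ ,
$$
and so by~\eqref{eq:indep},
$\int g(x_v)|F-F'|\,d\nu^{Wv}\leq\frac{\delta^2}4\int g\,d\nu$. On the
other hand,
$\int g(x_v)F'\,d\nu^{Wv}\geq\frac{\delta^2}2\int g\,d\nu$
by~\eqref{eq:H}. Subtracting gives the result.
\end{proof}

\subsection{Changing the base point}

\begin{proposition}
\label{prop:base}
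Let $\CA\subset\CP(V)$ satisfy condition \emph{(1)} of
Theorem~\ref{th:finite}, and let $R$ be an automorphism of $\hZ$ with
$\pi_d(Re)=e_d$. For bounded Borel functions $g_\alpha$ on $\hZ$,
$$
\int\prod_{\alpha\in\CA}g_\alpha(x_\alpha)\,d\nu^V
=\int\prod_{\alpha\in\CA}g_\alpha(Rx_\alpha)\,d\nu^V\ .
$$
\end{proposition}

\begin{proof}
Each $x_\alpha$ and each $Rx_\alpha$ has law $\nu$. So by approximation
in $L^1(\nu)$, we can assume that the $g_\alpha$ are continuous
functions on a nilsystem factor $Z=G/\Gamma$. Let $z$ be the image of
$Re$ in $Z$. The two sides are the integrals of $\bigotimes g_\alpha$
for the invariant measures on the closed $\Z^V$-orbits of
$(e_Z,\dots,e_Z)$ and of $(z,\dots,z)$ in $Z^\CA$. By minimality, it
suffices to show that the second point lies in the closed orbit of the
first.

Since $\pi_d(Re)=e_d$, the points $z$ and $e_Z$ have the same image in
$G/G_{d+1}\Gamma$, that is, $z\in G_{d+1}e_Z$. The conditions on $Q$ are
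linear equations over the rationals, and so we can assume that $qQ$ has
integer coefficients for some integer $q\geq 1$. The connected nilpotent
Lie group $G_{d+1}$ is divisible, and so $z=u^qe_Z$ with $u\in G_{d+1}$.
By Corollary~\ref{cor:poly}, the point $(u^{qQ(\alpha)}e_Z)_\alpha$
belongs to the closed orbit of $(e_Z,\dots,e_Z)$ in $Z^{\CP(V)}$. Its
coordinates indexed by $\CA$ are all equal to $z$.
\end{proof}

\section{A counting formula}

Let $W$ be a finite set with a linear order and let $m_w$, $w\in W$, be
means. The \emph{iterated mean} $M$ of a bounded function on $\Z^W$ is
obtained by applying $m_w$ in the variable $p_w$, starting with the
smallest $w$. It is translation invariant. Since each $m_w$ is
invariant, the image of $M$ under $p\mapsto p_\alpha$ is
$m_{\min\alpha}$. A nonnegative function with positive iterated mean is
positive at some point with distinct positive coordinates, because
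means are carried by $\N$ and vanish on finite sets.

When the means are equal, the following is a form
of~\cite[Proposition~5.4]{HK}. The estimate in the proof is the usual
one for commuting transformations (compare~\cite{H}).

\begin{proposition}
\label{prop:count}
Assume that the means $m_w$ are ergodic. For $f_\alpha\colon\Z\to[0,1]$,
$\alpha\in\CP(W)$,
$$
M\Bigl(\prod f_\alpha(p_\alpha)\Bigr)
=\int\prod(\E_{m_{\min\alpha}}f_\alpha)(x_\alpha)\,d\nu^W\ .
$$
In particular, if the $m_w$ are all equal, then the left side does not
depend on the order on $W$.
\end{proposition}

\begin{proof}
View $M$ as an invariant measure on $\beta(\Z^W)$, and let
$\ell_\alpha\colon\beta(\Z^W)\to\beta\Z$ be the continuous extension of
$p\mapsto p_\alpha$. Fix $\alpha$. Let $S_1,\dots,S_s$ be translations by
elements of $\Z^W$ with $\ell_\alpha\circ S_j=T\circ\ell_\alpha$, and let
$F_j$ be an $S_j$-invariant Borel function with $|F_j|\leq 1$. We claim
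that for every bounded Borel function $f$ on $\beta\Z$,
\begin{equation}
\label{eq:vN}
\Bigl|\int f\circ\ell_\alpha\cdot F_1\cdots F_s\,dM\Bigr|\leq\nnorm f_s\ ,
\end{equation}
the seminorm being taken for $m_{\min\alpha}$. For $s=1$ this follows
from the ergodic theorem. For $s>1$, put
$\Phi=f\circ\ell_\alpha\cdot F_1\cdots F_{s-1}$. By the Cauchy--Schwarz
inequality and the ergodic theorem for $S_s$, the square of the left
side is at most
$$
\lim_{H\to\infty}\frac 1H\sum_{h=1}^H\int\Phi\cdot\Phi\circ S_s^h\,dM
\leq\limsup_{H\to\infty}\frac 1H\sum_{h=1}^H
\nnorm{f\cdot f\circ T^h}_{s-1}\ .
$$
Here we used the induction hypothesis, which applies because
$F_j\cdot F_j\circ S_s^h$ is $S_j$-invariant. By H\"older's inequality,
the right side is at most $\nnorm f_s^2$. This proves the claim.

For each $\gamma\subset W$ with $\gamma\neq\alpha$, there is $p\in\Z^W$
with $p_\alpha=1$ and $p_\gamma=0$. If $\alpha\not\subset\gamma$, take a
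basis vector indexed by an element of $\alpha\setminus\gamma$. Otherwise,
take the difference of basis vectors indexed by elements of $\alpha$
and of $\gamma\setminus\alpha$. Any function of $\ell_\gamma$ is
invariant under translation by this $p$. So by~\eqref{eq:vN}, with
$s=2^{|W|}-1$ and $f_\emptyset=1$, and by Lemma~\ref{lem:corr}, we can
replace the functions $f_\alpha$ one at a time by
$(\E_{m_{\min\alpha}}f_\alpha)\circ\rho$ without changing the integral.
Finally, the image of $M$ under $(\rho\circ\ell_\alpha)_\alpha$ is an
invariant measure on the closed orbit of $(e,\dots,e)$, and so it is
$\nu^W$.
\end{proof}

\section{Proof of Theorem~\ref{th:rooted}}

We fix a $d$-scheme on $V$.

\subsection{Iteration for an ergodic mean}

\begin{proposition}
\label{prop:ergodic}
Let $B\subset\N$, and let $m$ be an ergodic mean such that
\begin{equation}
\label{eq:hyp}
\int_{\pi_d^{-1}(U)}\E_m\one_B\,d\nu>0
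\quad\text{for every open }U\ni e_d\ .
\end{equation}
Then there is an increasing sequence $(p_v\colon v\in V)$ in $\N$ with
$p_\alpha\in B$ for every rooted $\alpha$.
\end{proposition}

\begin{proof}
Let $\Phi_l(p_1,\dots,p_l)$ be the product of $\one_B(p_\alpha)$ over the
rooted sets $\alpha\subset[l]$. For integers $0\leq k\leq l\leq|V|$ and
positive integers $p_1<\dots<p_k$, call $(p_1,\dots,p_k;l)$ \emph{good}
if
\begin{enumerate}
\item[(i)] no $v>l$ has a parent in $[k]$;
\item[(ii)] the iterated mean of $\Phi_l$ in $p_{k+1},\dots,p_l$, using
$m$ in each variable, is positive.
\end{enumerate}
The state with $k=l=0$ is good, and (ii) implies that
$\Phi_k(p_1,\dots,p_k)=1$. Given a good state, put $W=[l]\setminus[k]$ and
$$
f_\alpha(n)=\prod_{\substack{\gamma\subset[k]\\
\gamma\cup\alpha\text{ rooted}}}\one_B(n+p_\gamma)
\quad\text{for }\alpha\in\CP(W)\ .
$$
As a function of the free variables, $\Phi_l=\prod f_\alpha(p_\alpha)$. By
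Proposition~\ref{prop:count}, the mean in (ii) is
$\int\prod h_\alpha(x_\alpha)\,d\nu^W$, where $h_\alpha=\E_mf_\alpha$.

\emph{Adding a variable.} Assume that $v=l+1$ belongs to $V$. By (i),
$N(v)\subset W$. The rooted subsets of $[l+1]$ containing $v$ are $\{v\}$
and the sets obtained by adjoining $v$ to a rooted subset of $[l]$ that
meets $N(v)$. Therefore
$$
\Phi_{l+1}=\one_B(p_v)\prod_{\alpha\in\CP(W)}f_\alpha(p_\alpha)
\prod_{\substack{\alpha\in\CP(W)\\ \alpha\cap N(v)\neq\emptyset}}
f_\alpha(p_\alpha+p_v)\ .
$$
By Proposition~\ref{prop:count}, its iterated mean is
$\int(\E_m\one_B)(x_v)F(\bx)\,d\nu^{Wv}$, with $F$ as in
Proposition~\ref{prop:positive} for $N=N(v)$. That proposition
and~\eqref{eq:hyp} show that this is positive. So $(p_1,\dots,p_k;l+1)$
is good.

\emph{Fixing a variable.} Assume that $l>k$ and that $k+1$ is not a
parent of any $v>l$. By Proposition~\ref{prop:count}, in (ii) we can take
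the mean in $p_{k+1}$ last. So there is a positive integer $p_{k+1}$,
larger than those already chosen, for which the iterated mean in the
remaining variables is positive. Then $(p_1,\dots,p_{k+1};l)$ is good.

Since $k+1$ is a parent of only finitely many elements, the second step
becomes available after finitely many applications of the first. So
every $p_k$, $k\in V$, is eventually chosen, and
$\Phi_k(p_1,\dots,p_k)=1$ for every $k$.
\end{proof}

\subsection{Arbitrary intervals}
\label{subsec:nonergodic}
We can now prove Theorem~\ref{th:rooted}:

\begin{theorem*}
If $\CA$ is the family of rooted sets of a $d$-scheme, then every
$\CA^*$-set is densely piecewise $\NB$.
\end{theorem*}

For the complement of such a set, Proposition~\ref{prop:ergodic} gives a
neighborhood of $e_d$ for each ergodic mean. The difficulty is that
$e_d$ has no countable base of neighborhoods, and so these cannot be
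combined directly by ergodic decomposition. We show that they can all be
taken in one metrizable factor.

\begin{proof}
Let $A$ be an $\CA^*$-set and $B=\N\setminus A$. By
Proposition~\ref{prop:ergodic}, no ergodic mean
satisfies~\eqref{eq:hyp}. Let $(J_k)$ and $\eps>0$ be given, and let the
mean $m$ be a weak* cluster point of the averages on $J_k$.

Let $X=\{0,1\}^\Z$ with the shift, and $C=\{x\in X\colon x(0)=1\}$. The
map $n\mapsto(T^n\one_B,T^ne_d)$ extends continuously to $\beta\Z$. Let
$\xi\colon\N^*\to X\times\hZ_d$ be the restriction of this extension, and
let $\lambda$ be the image of $m$ under $\xi$. Its projection to $\hZ_d$
is $\nu_d$.

As $\CC(X)$ is separable, the conditional expectations
$\widetilde\phi=\E_\lambda(\phi\mid\hZ_d)$, $\phi\in\CC(X)$, span a
separable subspace of $L^2(\nu_d)$. So they are all measurable with
respect to one continuous factor map $q\colon\hZ_d\to Y$ with $Y$
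metrizable. If $R$ is an automorphism of $\hZ_d$ with $q\circ R=q$, then
for $\phi\in\CC(X)$ and $\psi\in\CC(\hZ_d)$,
$$
\int\phi\otimes(\psi\circ R)\,d\lambda
=\int(\widetilde\phi\,\psi)\circ R\,d\nu_d
=\int\phi\otimes\psi\,d\lambda\ .
$$
Consequently,
\begin{equation}
\label{eq:supp}
\supp\lambda\text{ is invariant under }\mathrm{Id}\times R
\text{ whenever }q\circ R=q\ .
\end{equation}

Let $\bar\lambda$ be the image of $\lambda$ in $X\times Y$ and let
$y_0=q(e_d)$. We claim that \emph{if $\sigma$ is an ergodic measure on
$\supp\bar\lambda$, then $\supp\sigma$ does not meet $C\times\{y_0\}$.}

Suppose that $(x,y_0)\in\supp\sigma$ with $x\in C$. Lift $\sigma$ to an
ergodic measure $\sigma'$ on $\supp\lambda$. Its support contains a point
$(x,z)$ with $q(z)=y_0$. By Lemma~\ref{lem:auto}, there is an
automorphism $R$ with $Rz=e_d$. The factor maps $q\circ R$ and $q$ agree
at $z$, and so everywhere by minimality. By~\eqref{eq:supp}, the image
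$\sigma''$ of $\sigma'$ under $\mathrm{Id}\times R$ is an ergodic measure
on $\supp\lambda\subset\xi(\N^*)$. It is therefore the image under $\xi$
of an ergodic mean $m'$. Since $(x,e_d)\in\supp\sigma''$, for every open
$U\ni e_d$ we have
$$
\int_{\pi_d^{-1}(U)}\E_{m'}\one_B\,d\nu=\sigma''(C\times U)>0\ .
$$
So $m'$ satisfies~\eqref{eq:hyp}, a contradiction. This proves the claim.

Let $U_j$ be the closed ball of radius $1/j$ around $y_0$. The space
$X\times Y$ is metrizable, and so $\bar\lambda$ has an ergodic
decomposition. Almost every component $\sigma$ is carried by
$\supp\bar\lambda$. By the claim and compactness,
$\sigma(C\times U_j)=0$ for all large $j$. Fix $j$ such that this holds
for a set of components of measure at least $1-\eps$. Then
$$
\bar\lambda\Bigl(\bigcup_{i\geq 0}T^{-i}(C\times U_j)\Bigr)\leq\eps\ .
$$
The set $\Lambda=\{n\colon T^ny_0\in U_j\}$ is a $\NB$-set. For $L\geq 1$,
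let $D_L$ be the set of $n\in\N$ such that $[n,n+L)$ meets
$\Lambda\cap B$. These are the times at which the orbit of $(\one_B,y_0)$
visits the closed set $\bigcup_{0\leq i<L}T^{-i}(C\times U_j)$. Hence
$$
\liminf_{k\to\infty}\frac{|D_L\cap J_k|}{|J_k|}\leq m(D_L)\leq\eps\ ,
$$
which is~\eqref{eq:dense}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orth}]
Suppose that $A=\N\setminus B$ is an $\SG_d^*$-set. Let $\Lambda$ be given
by Theorem~\ref{th:gaps} for $J_k=[1,k]$ and $\eps=c/2$. Choose a
$d$-step nilsequence $\psi\geq 0$ with average $1$ that vanishes outside
$\Lambda$. By unique ergodicity, there is $L$ such that the average of
$\psi$ on any interval of length $L$ is at most $3/2$. The average of
$\one_B\psi$ on $[n,n+L)$ is then at most $3/2$, and it is zero if
$\Lambda\cap[n,n+L)\subset A$. By~\eqref{eq:dense}, the averages of
$\one_B\psi$ on $[1,N]$ have lower limit at most $3c/4$. But by
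hypothesis they tend to $c$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $v_2$ be the $2$-adic valuation, let $J_k=[k^2,k^2+k]$, and set
$$
B=\bigcup_{k\geq 1}\{n\in J_k\colon v_2(n)=v_2(k)\}\ ,\qquad
A=\N\setminus B\ .
$$
Suppose that $\SG_d(P)\subset B$ and put $s_j=p_1+\dots+p_j$, so that
$s_j-s_i\in B$ for $i<j$. Fix $i$. The gaps between the intervals $J_k$
tend to infinity. So for large $j$, the numbers $s_j-s_1$, $s_j-s_2$, and
$s_j-s_i$ lie in the same $J_k$ and have the same valuation. Comparing
the first two, this valuation is less than $b=v_2(s_2-s_1)$. Thus
$s_j\not\equiv s_i\pmod{2^b}$ for all large $j$. This cannot hold for
every $i$, since some residue class contains infinitely many $s_i$. So
$A$ is an $\SG_d^*$-set.

Let $\Lambda\supset\{n\colon T^nz\in U\}$, where $U$ is an open
neighborhood of $z$ in a nilsystem $Z$. Choose $n_0\geq 1$ with
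$T^{n_0}z\in U$ and let $a=v_2(n_0)$. Closed orbits in
$Z\times\Z/2^{a+1}\Z$ are minimal, and so there is $L$ such that every
interval of length $L$ contains some $n\in\Lambda$ with $v_2(n)=a$. If
$v_2(k)=a$, then every subinterval of $J_k$ of length $L$ meets
$\Lambda\setminus A$. This gives (2). The union of these $J_k$ has density
$2^{-a-2}$, which gives (1).
\end{proof}

\section{Proof of Theorem~\ref{th:finite}}
\label{sec:finite}

It is clear that (2) implies (3). We can assume that $V=[r]$.

\subsection{The condition is sufficient}
Assume (1). Let $A\subset\N$ be a set that is not almost $\NB$, and let
$B=\N\setminus A$. We show that $A$ is not an $\CA^*$-set.

Let $K\subset\hZ$ be the closure of the union, over all ergodic means
$m$, of the supports of the measures $(\E_m\one_B)\,\nu$. Then
$e_d\in\pi_d(K)$. Otherwise some closed neighborhood of $e_d$ misses
$\pi_d(K)$. The set $\Lambda$ of return times to this neighborhood then
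satisfies $m(B\cap\Lambda)=0$ for every ergodic $m$, and $A$ is almost
$\NB$.

By Lemma~\ref{lem:auto}, there is thus an automorphism $R$ of $\hZ$ with
$Re\in K$ and $\pi_d(Re)=e_d$. Write $h^m=(\E_m\one_B)\circ R$. Since
$Re\in K$, for each open neighborhood $O$ of $e$ in $\hZ$ there is an
ergodic mean $m$ with $\int_Oh^m\,d\nu>0$.

By induction on $k\leq r$, we choose ergodic means $m_1,\dots,m_k$ with
\begin{equation}
\label{eq:full}
\int\prod_{\alpha\in\CP([k])}h^{m_{\min\alpha}}(x_\alpha)\,d\nu^{[k]}>0\ .
\end{equation}
This is trivial for $k=0$. Given~\eqref{eq:full} for some $k<r$, apply
Proposition~\ref{prop:positive} with $N=W=[k]$, $v=k+1$, and $r$ in place
of $d$. Let $U$ be the resulting neighborhood, and choose $m_{k+1}$ such
that $g=h^{m_{k+1}}$ has positive integral on $\pi_r^{-1}(U)$. As
$\min(\alpha v)=\min\alpha$ for $\alpha\in\CP([k])$, we
obtain~\eqref{eq:full} for $k+1$.

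Let $M$ be the iterated mean given by $m_1,\dots,m_r$. By
Propositions~\ref{prop:count} and~\ref{prop:base},
$$
M\Bigl(\prod_{\alpha\in\CA}\one_B(p_\alpha)\Bigr)
=\int\prod_{\alpha\in\CA}h^{m_{\min\alpha}}(x_\alpha)\,d\nu^{[r]}\ .
$$
This is positive by~\eqref{eq:full}, because $0\leq h^m\leq 1$. So there
are distinct positive integers $p_1,\dots,p_r$ with $p_\alpha\in B$ for
all $\alpha\in\CA$, as required.

\subsection{The condition is necessary}
Fix an irrational $\theta$ and write $\Vert\cdot\Vert$ for the distance to
the nearest integer. For $t\in\T$ and $\eta>0$, let $B(t,\eta)$ be the set
of $n\in\N$ with
$$
\Vert n^j\theta\Vert<\eta\ \text{ for }1\leq j\leq d
\quad\text{and}\quad\Vert n^{d+1}\theta-t\Vert<\eta\ .
$$

\begin{lemma}
\label{lem:test}
The set $\N\setminus B(t,\eta)$ is not piecewise $\NB$.
\end{lemma}

\begin{proof}
Recall that a continuous function of $n^j\theta\bmod 1$ is a $j$-step
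nilsequence, arising from an affine map of $\T^j$. So, given a $\NB$-set
$\Lambda$, there is a $d$-step nilsequence $\psi\geq 0$ with $\psi(0)>0$
that vanishes unless $n\in\Lambda$ and $\Vert n^j\theta\Vert<\eta$ for
$1\leq j\leq d$. We view nilsequences as functions on $\hZ$. By
minimality, $\int\psi\,d\nu>0$.

For an integer $k\neq 0$, let $\chi(n)=\exp(2\pi ikn^{d+1}\theta)$. Taking
$d$ multiplicative derivatives of $\chi$ with steps $h_1,\dots,h_d\geq 1$
gives a constant multiple of
$\exp(2\pi ik(d+1)!\,h_1\cdots h_d\,n\theta)$, which has average zero. So
$\nnorm\chi_{d+1}=0$, and $\chi$ is orthogonal to $\psi$ by
Theorem~\ref{th:structure}. It follows that for $w\in\CC(\T)$, the
nilsequence $\psi(n)w(n^{d+1}\theta)$ has average
$\int\psi\,d\nu\int_\T w$.

Take $w\geq 0$ nonzero and supported in the open ball of radius $\eta$
around $t$. By unique ergodicity, this nilsequence has positive average
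on every sufficiently long interval. Every such interval therefore meets
$\Lambda\cap B(t,\eta)$.
\end{proof}

Assume that (1) fails. By linear algebra over the rationals, there are
integers $c_\alpha$, $\alpha\in\CA$, with $c=\sum c_\alpha\neq 0$, such that
$\sum c_\alpha Q(\alpha)=0$ for every polynomial $Q$ of degree at most
$d+1$ with $Q(\emptyset)=0$. For any integers $p_v$, the function
$\alpha\mapsto p_\alpha^{d+1}$ is such a polynomial, and so
$\sum c_\alpha p_\alpha^{d+1}\theta=0$. If all the $p_\alpha$,
$\alpha\in\CA$, belong to $B(\frac 1{2c},\eta)$, then this sum is within
$\eta\sum|c_\alpha|$ of $1/2$ modulo $1$. For small $\eta$ this is
impossible. So $\N\setminus B(\frac 1{2c},\eta)$ is an $\CA^*$-set, and by
Lemma~\ref{lem:test} statement (3) fails. \qed

\section{Proof of Theorem~\ref{th:graphs}}
\label{sec:graphs}

The implications from (2) to (3) and from (3) to (4) are immediate. We
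show that (1) implies (2), and then that (4) fails if either part of (1)
fails.

\subsection{From tree decompositions to schemes}
By Theorem~\ref{th:rooted}, the next lemma shows that (1) implies (2).

\begin{lemma}
Let $\CG$ be locally finite, with treewidth at most $d$. Then its
vertices can be enumerated, and given a $d$-scheme, in such a way that
every nonempty finite connected set is rooted.
\end{lemma}

\begin{proof}
Take a tree decomposition of width at most $d$. Choose a node of $\CT_v$
for each vertex $v$, and a node of $\CT_u\cap\CT_v$ for each edge $uv$.
Replace $\CT_v$ by the smallest subtree containing the nodes chosen for
$v$ and for the edges at $v$. We still have a tree decomposition of width
at most $d$, and by local finiteness each $\CT_v$ is now finite.

Choose a root of $\CT$ and let $t(v)$ be the node of $\CT_v$ closest to
it. Write $u\prec v$ if $t(u)$ is a strict ancestor of $t(v)$. In this
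partial order each vertex has finitely many predecessors. So we can
identify $V$ with $\N$ or with some $[r]$ in such a way that $u\prec v$
implies $u<v$. Set
$$
N(v)=\{u<v\colon t(v)\in\CT_u\}\ .
$$
Since $t(v)\in\CT_v$, we have $|N(v)|\leq d$. Each node is $t(v)$ for at
most $d+1$ vertices $v$, and so $u$ is a parent of at most $(d+1)|\CT_u|$
vertices. Thus we have a $d$-scheme.

Let $\alpha$ be connected, let $w=\min\alpha$, and let $v\in\alpha$ with
$v\neq w$. Let $D$ consist of $t(v)$ and its descendants. Suppose first
that $\CT_u\subset D$ for all $u\in\alpha$. Then $t(w)\in D$, and since we
do not have $v\prec w$, it follows that $t(w)=t(v)$. So $w\in N(v)$.

Otherwise, follow a path in $\alpha$ from $v$ to a vertex whose subtree
is not contained in $D$, and let $u$ be the first such vertex on the
path. Then $\CT_u$ meets the subtree of the preceding vertex, and so
meets $D$. It therefore contains both $t(v)$ and a strict ancestor of
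$t(v)$. Hence $u\prec v$ and $u\in N(v)$. In both cases $v$ has a parent
in $\alpha$.
\end{proof}

\subsection{Large treewidth}
Assume that $\CG$ does not have treewidth at most $d$. We use two results
from graph theory. By the compactness theorem of Thomas
(see~\cite{KT, T}), a graph has treewidth at most $d$ if all of its
finite subgraphs do. So some finite subgraph $\CG_0$ has treewidth
greater than $d$. By the duality theorem of Seymour and
Thomas~\cite{ST}, $\CG_0$ then has a \emph{bramble of order at least
$d+2$}. This is a family $\CB$ of nonempty connected sets of vertices,
any two of which have connected union, such that every set of at most
$d+1$ vertices is disjoint from some member of $\CB$.

For $\CS\subset\CB$, let $\alpha(\CS)$ be the union of the members of
$\CS$. This set is connected if $\CS\neq\emptyset$. We claim that every
polynomial $Q$ of degree at most $d+1$ on the sets of vertices of $\CG_0$
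satisfies
\begin{equation}
\label{eq:bramble}
\sum_{\CS\subset\CB}(-1)^{|\CS|}Q(\alpha(\CS))=0\ .
\end{equation}
By linearity, it suffices to check this for
$Q=\prod_{v\in\gamma}(1-\epsilon_v)$ with $|\gamma|\leq d+1$. Let $\CB'$ be
the nonempty family of members of $\CB$ disjoint from $\gamma$. The sum is
then $\sum_{\CS\subset\CB'}(-1)^{|\CS|}=0$, as claimed.

If $Q(\emptyset)=0$ and $Q=1$ on all nonempty connected sets, then the
sum in~\eqref{eq:bramble} equals $-1$. So there is no such $Q$ of degree
at most $d+1$. By Theorem~\ref{th:finite}, some $\CG_0^*$-set is not
piecewise $\NB$. This set is also a $\CG^*$-set, and (4) fails.

\subsection{A vertex of infinite degree}
Assume that some vertex of $\CG$ has infinitely many neighbors. Let
$B=B(1/2,\eta)$ with $\eta<2^{-d-2}$. By Lemma~\ref{lem:test}, it suffices
to show that $\N\setminus B$ is a $\CG^*$-set. If it is not, then there
are positive integers $q,q_1,q_2,\dots$ such that $B$ contains every
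$q_i$, as well as every sum $q+q_{i_1}+\dots+q_{i_k}$ with $k\geq 0$ and
distinct indices.

We take limits in $\T$ along a fixed nonprincipal ultrafilter on $\N$. For
$1\leq j\leq d+1$ and $k\geq 0$, set
$$
a_j(k)=\lim_{i_1}\cdots\lim_{i_k}\,(q+q_{i_1}+\dots+q_{i_k})^j\theta\ .
$$
The alternating sum of $n^j$ over the vertices of a parallelepiped of
dimension $d+2$ is zero. Passing to iterated limits, the difference of
order $d+2$ of the sequence $k\mapsto a_j(k)$ vanishes.

This sequence stays within $\eta$ of $0$ if $j\leq d$, and within $\eta$
of $1/2$ if $j=d+1$. After subtracting this constant, lift it to a real
sequence with values in $[-\eta,\eta]$. The difference of order $d+2$ of
the lift takes integer values of modulus at most $2^{d+2}\eta<1$, and so
it is zero. The lift is thus a bounded polynomial, hence a constant.

In particular $a_j(1)=a_j(0)$, that is, $\lim_i(q+q_i)^j\theta=q^j\theta$
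for $1\leq j\leq d+1$. This is trivially true for $j=0$. Expanding
$q_i^{d+1}=((q+q_i)-q)^{d+1}$, we get
$$
\lim_iq_i^{d+1}\theta=\sum_{j=0}^{d+1}\binom{d+1}j(-q)^{d+1-j}q^j\theta=0\ .
$$
This contradicts $\Vert q_i^{d+1}\theta-1/2\Vert<\eta$, and completes the
proof. \qed

\begin{thebibliography}{99}

\bibitem{BFW} V.~Bergelson, H.~Furstenberg, and B.~Weiss.
Piecewise-Bohr sets of integers and combinatorial number theory.
In \emph{Topics in Discrete Mathematics}, Algorithms Combin. 26,
Springer, 2006, 13--37.

\bibitem{BHK} V.~Bergelson, B.~Host, and B.~Kra.
Multiple recurrence and nilsequences.
\emph{Invent. Math.} 160 (2005), 261--303.

\bibitem{BDGL} A.~Blahodatna, L.~Detmold, D.~Glasscock, and A.~N.~Le.
The local dynamical structure of $\Delta^*$ sets via a new Furstenberg
family algebra. arXiv:2610.10416.

\bibitem{CZ} Y.~Cao and J.~Zhao.
Nil-Bohr sets and sums with bounded gaps. arXiv:2608.26568.

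\bibitem{GT} B.~Green and T.~Tao.
The M\"obius function is strongly orthogonal to nilsequences.
\emph{Ann. of Math.} 175 (2012), 541--566.

\bibitem{Gr} J.~T.~Griesmer.
Bohr neighborhoods in generalized difference sets. arXiv:2108.01302.

\bibitem{H} B.~Host.
Ergodic seminorms for commuting transformations and applications.
\emph{Studia Math.} 195 (2009), 31--49.

\bibitem{HK05} B.~Host and B.~Kra.
Nonconventional ergodic averages and nilmanifolds.
\emph{Ann. of Math.} 161 (2005), 397--488.

\bibitem{HK09} B.~Host and B.~Kra.
Uniformity seminorms on $\ell^\infty$ and applications.
\emph{J. Anal. Math.} 108 (2009), 219--276.

\bibitem{HK} B.~Host and B.~Kra.
Nil-Bohr sets of integers.
\emph{Ergodic Theory Dynam. Systems} 31 (2011), 113--142.
Numbering as in arXiv:0903.1642.

\bibitem{HKbook} B.~Host and B.~Kra.
\emph{Nilpotent Structures in Ergodic Theory.}
Math. Surveys Monogr. 236, Amer. Math. Soc., 2018.

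\bibitem{HSY} W.~Huang, S.~Shao, and X.~Ye.
Nil Bohr-sets and almost automorphy of higher order.
\emph{Mem. Amer. Math. Soc.} 241 (2016), no.~1143.

\bibitem{K} J.~Konieczny.
Combinatorial properties of Nil-Bohr sets.
\emph{Israel J. Math.} 220 (2017). arXiv:1507.07370.

\bibitem{KT} I.~K\v r\'\i\v z and R.~Thomas.
Clique-sums, tree-decompositions and compactness.
\emph{Discrete Math.} 81 (1990), 177--185.

\bibitem{L} A.~Leibman.
Pointwise convergence of ergodic averages for polynomial actions of
$\Z^d$ by translations on a nilmanifold.
\emph{Ergodic Theory Dynam. Systems} 25 (2005), 215--225.

\bibitem{R} T.~Radi\'c.
Infinite sumsets in $U^k(\Phi)$-uniform sets. arXiv:2601.06915.

\bibitem{ST} P.~D.~Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
\emph{J. Combin. Theory Ser. B} 58 (1993), 22--33.

\bibitem{T} C.~Thomassen.
Configurations in graphs of large minimum degree, connectivity, or
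chromatic number.
\emph{Ann. New York Acad. Sci.} 555 (1989), 402--412.

\end{thebibliography}
\end{document}
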